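\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\R{\mathbb R}\def\F{\mathbb F}
\def\La{\Lambda}\def\om{\omega}\def\V{\mathcal V}\def\cL{\mathcal L}
\def\ab{\mathrm{ab}}\def\hH{\widehat H}\def\hP{\widehat P}\def\hQ{\widehat Q}

\begin{document}

\title[Eta invariants and Blanchfield metabolizers]{Eta invariants of slice knots and metabolizers of the Blanchfield pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl showed that certain metabelian eta invariants of a slice knot vanish on some metabolizer for the linking pairing of each prime power branched cover. We show that all these metabolizers come from one metabolizer for the Blanchfield pairing, provided that the Alexander polynomial has no cyclotomic factor. For such knots this answers two questions of Friedl, and it shows that the obstructions of Gilmer and Letsche are sliceness obstructions with no exceptional primes. For an arbitrary slice knot we obtain the same compatibility at all odd primes outside a finite list determined by the Alexander polynomial. The proof uses eta invariants to establish a pro-$p$ annulus theorem for the infinite cyclic cover of a slice disk exterior.
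\end{abstract}
\maketitle

\section{Introduction}

\subsection{Metabolizers and sliceness obstructions}
We call a knot $K\subset S^3$ \emph{slice} if it bounds a locally flat disk $D$ in an integral homology $4$--ball. Let $N_D$ be the exterior of $D$. Its boundary is the zero--surgery $M_K$. Put $\La=\Z[t^{\pm1}]$ and $H=H_1(M_K;\La)$. The disk determines two submodules
\[ Q=\ker\{H\to H_1(N_D;\La)\},\qquad P=\{x\in H\mid nx\in Q\text{ for some integer }n>0\}.\]
The quotient $P/Q$ is finite, and $P$ is a metabolizer for the Blanchfield pairing (cf.\ \cite[theorem 2.1]{F04}). For a prime power $k$ let $L_k$ be the $k$--fold branched cover of $K$, so that $H_1(L_k)=H/(t^k-1)$. The disk also determines a metabolizer for the linking pairing of $L_k$, namely
\[ Q_k=\ker\{H/(t^k-1)\to H_1(N_D;\La)/(t^k-1)\}.\]

Let $\mu$ be a meridian and let $M_k$ be the $k$--fold cyclic cover of $M_K$. Given $z\in S^1$, extend a character $\chi\colon H/(t^k-1)\to S^1$ to $\pi_1(M_k)$ by $\mu^k\mapsto z^k$. We denote the induced representation by $\alpha_{(z,\chi)}\colon\pi_1(M_K)\to U(k)$. The main theorem of Friedl \cite[theorems 4.5 and 4.7]{F04} says that $\eta(M_K,\alpha_{(z,\chi)})=0$ if $z$ is transcendental and $\chi$ has prime power order and vanishes on $Q_k$. It also covers certain tensor products of these representations, and it contains the Casson--Gordon obstruction \cite{CG86}.

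In applications $D$ is unknown. One must therefore allow $Q_k$ to be any metabolizer, chosen independently for each $k$ and at each prime. Gilmer \cite{G83}, \cite{G93} and Letsche \cite{L00} stated stronger obstructions, in which a single metabolizer for the Seifert or Blanchfield pairing serves for all covers. Friedl \cite[section 8]{F04} found gaps in both proofs and showed that the statements hold for ribbon knots. He asked whether a slice knot always has a disk with $P=Q$, and whether $Q_k$ is always the image of $P$ \cite[sections 2.3 and 2.5]{F04}.

Gilmer's statement is known for slice knots outside a finite set of primes which depends on the unknown disk (\cite[theorem 8.6]{F04}, \cite{GL13}). For smoothly slice knots of genus one, a signature version without exceptional primes is stated in Cooper's thesis (cf.\ \cite{GL13}). Recently Brejevs \cite{B26} obtained a twisted Alexander polynomial obstruction for all $k$ from a single submodule of $H/pH$, at the price of passing from the $k$--fold to a $kp^a$--fold cover.

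\subsection{Summary of results}
Our main result is the following.

\begin{theorem}\label{thm:intro}
Let $K$ be a slice knot such that no root of $\Delta_K(t)$ is a root of unity. Then there is a metabolizer $P\subset H$ for the Blanchfield pairing such that
\[\eta(M_K,\alpha_{(z,\chi)})=0\]
for every prime power $k$, every character $\chi\colon H/(t^k-1)\to S^1$ of prime power order which vanishes on $P$, and every transcendental $z\in S^1$.
\end{theorem}

Theorem \ref{thm:main} is a more general version, which includes tensor products and applies to all slice knots. Both follow from a statement about slice disks.

\begin{theorem}\label{thm:kernel}
Let $D$ be any slice disk for a knot $K$.
\begin{enumerate}
\item If $\Delta_K(t)$ has no cyclotomic factor, then $P=Q$.
\item In general, every maximal ideal of $\La$ which lies in the support of $P/Q$ and does not contain $2$ contains a cyclotomic factor of $\Delta_K(t)$.
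\end{enumerate}
\end{theorem}

For knots as in (1) we deduce that both of Friedl's questions have a positive answer, and that the statements of Gilmer and Letsche are correct (corollary \ref{cor:GL}). We also show that concordant knots with irreducible non--cyclotomic Alexander polynomials are S--equivalent (corollary \ref{cor:S}). In section \ref{sec:ex} we give a knot which satisfies Friedl's sliceness obstructions but is not slice by theorem \ref{thm:main}.

These results fall short of showing that every slice knot satisfies Friedl's ribbon obstruction \cite[theorem 8.3]{F04}. That obstruction allows all Alexander polynomials and all $k$, and we leave the remaining cases open.

Following Milnor \cite{M68} and Casson and Gordon \cite{CG83}, we treat the infinite cyclic cover of $N_D$ as a $3$--manifold bounded by a surface. Its pro-$p$ fundamental group contains analogues of compressing disks and of essential annuli. We show that these account for all the non--cyclotomic homology of the surface. The reason is that a virtual character which vanishes on all annuli has vanishing mean eta invariant, whereas the eta invariant modulo $\Z$ detects the intersection form of the surface. The annuli then match up the homology of the compressed surface in pairs, as an $I$--bundle would, and this forces $P=Q$.

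The vanishing of signature defects for $p$--group covers, which we use, goes back to \cite{CG86} (cf.\ \cite{L94}, \cite{C10}). Our choice of virtual characters is borrowed from the theory of exceptional characters of finite groups.

\section{The infinite cyclic cover of a slice disk exterior}\label{sec:cover}

In sections \ref{sec:cover} to \ref{sec:annulus} we fix a slice disk $D$ and a prime $p$. A direct summand always means a direct summand over $\Z_p$.

\subsection{Duality}
Let $N_k$ be the $k$--fold cyclic cover of $N_D$. Let $W$ and $F=\partial W$ be the infinite cyclic covers of $N_D$ and $M_K$. Let $\Pi$ and $\Sigma$ be the pro-$p$ completions of $\pi_1(W)$ and $\pi_1(F)$. We write $x\mapsto\bar x$ for the map $\Sigma\to\Pi$, and we denote its image by $S$ and its kernel by $R$. Conjugation by $\mu$ defines an automorphism $t$ of each of these groups.

The groups $H_*(W;\F_p)$ and $H_*(F;\F_p)$ are finite \cite{M68}. Hence $\Pi$ and $\Sigma$ are finitely generated, and each open subgroup contains a characteristic open subgroup. If $X$ is the cover of $W$ or $F$ given by an open subgroup of $\Pi$ or $\Sigma$, then
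\begin{equation}\label{eq:finite}
\dim H_*(X;\F_p)<\infty\quad\text{and}\quad\dim H_*(X;\Q)<\infty
\end{equation}
(cf.\ \cite{CG86}). The first statement holds because a finite $\F_p$--module over a $p$--group has a filtration with trivial quotients. For the second, note that $X$ is an infinite cyclic cover of a compact manifold. Its integral homology is thus a finitely generated module over a Laurent polynomial ring, and it has rank zero by the first statement.

For an open subgroup $U\subset\Pi$ let $W_U$ be the corresponding cover of $W$, and let $F_U$ be the cover of $F$ given by the preimage of $U$ in $\Sigma$. The components of $\partial W_U$ correspond to the double cosets $UgS$, and the component of $UgS$ is $F_{g^{-1}Ug}$. A loop $y$ in this component represents $g\bar yg^{-1}\in U$. We call the component with $g=1$ the \emph{base component}. It equals $F$ if $S\subset U$.

A hypersurface dual to the meridian defines a class in $H_3(W,F)$, and by transfer a class in $H_3(W_U,\partial W_U)$. By \eqref{eq:finite} and Milnor's duality theorem \cite[section 4]{M68}, cap product with this class gives $3$--dimensional Poincar\'e--Lefschetz duality for $(W_U,\partial W_U)$ over $\F_p$. By the five lemma the same holds over $\Z/p^n$. Put $\hH_1(X)=\varprojlim H_1(X;\Z/p^n)$, so that $\hH_1(W_U)=U^{\ab}$. Passing to the limit we get the following.
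\begin{itemize}
\item[(D1)] $\hH_1(\partial W_U)$ is a free $\Z_p$--module of finite rank with a unimodular skew--symmetric intersection form $\om$. Different components are orthogonal. We write $b^*=\om(b,-)\in H^1(\partial W_U;\Z_p)$. Under $b\mapsto b^*$, covering projections correspond to corestriction and transfers to pullback.
\item[(D2)] A class $b$ dies in $U^{\ab}$ if and only if $b^*$ extends over $W_U$. In particular any two such classes are orthogonal. The same holds over $\F_p$.
\end{itemize}

The module $\hH=\hH_1(F)=\Sigma^{\ab}$ is the $p$--adic completion of $H$. The automorphism $t$ preserves $\om$, and $t-1$ is invertible on $\hH$. Completion is exact on finitely generated $\La$--modules. Therefore $\hQ=\ker\{\hH\to\Pi^{\ab}\}$, the module $\hP$ is the smallest direct summand containing $\hQ$, and $\hP/\hQ$ is the $p$--primary part of $P/Q$.

\subsection{Disks}
Let $I\subset\hH$ be the image of $R$. Then
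\[\hH/I=S^{\ab}=\varprojlim U^{\ab},\]
where $U$ runs over the open subgroups containing $S$. For the boundary of an actual $3$--manifold and its discrete fundamental group, the analogous quotient is torsion free by the loop theorem. Our substitute for the loop theorem is the next lemma. Its last step is the averaging argument of Higman \cite{H54}.

\begin{lemma}\label{lem:transfer}
Let $U$ be a finitely generated pro-$p$ group and let $u\colon U\to\Z_p[[U]]$ be a continuous map with $u(gh)=u(g)+gu(h)$. Suppose that its composition $v\colon U\to\Z_p$ with the augmentation is onto, and put $U_1=v^{-1}(p\Z_p)$. Then the transfer $U^{\ab}\to U_1^{\ab}$ is injective.
\end{lemma}

\begin{proof}
Let $J\subset\Z_p[[U]]$ be the augmentation ideal. There is a continuous left $U$--linear map $J\to\Z_p[[U]]$ with $g-1\mapsto u(g)$. Subtracting it from the continuous derivation $g\mapsto v(g)g$ of $\Z_p[[U]]$ gives a $\Z_p$--linear map
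\[\nabla\colon J\to J,\qquad \nabla(g-1)=v(g)g-u(g).\]
As operators on $J$ we have $g^{-1}\nabla g=\nabla+v(g)$ for all $g\in U$.

Fix $n\geq1$, put $f(X)=X^{(p-1)p^n}$, and pick $s\in U$ with $v(s)=1$. For $c\in\Z_p$ we have $f(X+pc)\equiv f(X)$ modulo $p^n$. So $f(\nabla)$ commutes with $U_1$ on $J/p^n$, and
\[\Psi=\sum_{j=0}^{p-1}s^{-j}f(\nabla)s^j=\sum_{j=0}^{p-1}f(\nabla+j)\]
commutes with $U$ on $J/p^n$. In $\F_p[X]$ we have $\sum_j(X+j)^{p-1}=-1$, hence $\sum_jf(X+j)=-1$. Thus $\Psi$ is invertible on $J/p^n$ and on its coinvariants $(J/p^n)_U=U^{\ab}/p^n$.

The transfer $J_U=U^{\ab}\to U_1^{\ab}$, followed by the natural map $U_1^{\ab}\to J_{U_1}$, is $m\mapsto\sum_js^jm$. If $m$ lies in the kernel of the transfer, then $f(\nabla)\sum_js^jm=0$ in $(J/p^n)_{U_1}$. Hence $\Psi m=0$ in $(J/p^n)_U$, and so $m\in p^nU^{\ab}$. Since $n$ was arbitrary, $m=0$.
\end{proof}

\begin{proposition}\label{prop:disks}
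The module $S^{\ab}=\hH/I$ is torsion free.
\end{proposition}

\begin{proof}
Suppose that $r\in R$ represents $pb$, where $b\in\hH$. We have to show that $b$ dies in $U^{\ab}$ for every open $U\supset S$.

For an open normal subgroup $V\subset U$, the element $r$ defines a class $r_V$ on the base component of $\partial W_V$ which dies in $V^{\ab}$. By (D2), the extensions of $r_V^*$ form a non--empty compact subset of
\[H^1(W_V;\Z_p)=H^1(V;\Z_p)=H^1(U;\Z_p[U/V]).\]
By (D1) these sets form an inverse system under corestriction. Since $U$ is finitely generated, the crossed homomorphisms $U\to\Z_p[U/V]$ representing their elements also form an inverse system of non--empty compact sets. In the limit we get a crossed homomorphism $u\colon U\to\Z_p[[U]]$ whose augmentation $v\in H^1(W_U;\Z_p)$ restricts to $pb^*$ on $\partial W_U$.

If $v$ is divisible by $p$, then $v/p$ extends $b^*$ and we are done. Otherwise $v$ is onto, and $v/p$ is an integral class on $U_1=v^{-1}(p\Z_p)$. Its restriction to $\partial W_{U_1}$ is the pullback of $b^*$. So the transfer of $b$ dies in $U_1^{\ab}$, and $b$ dies in $U^{\ab}$ by lemma \ref{lem:transfer}.
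\end{proof}

\subsection{Annuli}

\begin{definition}
An \emph{annulus} is a triple $(x,g,y)$ with $x,y\in\Sigma$, $g\in\Pi\setminus S$ and $\bar x=g\bar yg^{-1}$. Its \emph{type} is the double coset $SgS$. We denote by $B\subset\hH$ the $\Z_p$--submodule generated by $I$ and by the classes of $x$ for all annuli $(x,g,y)$.
\end{definition}

If $(x,g,y)$ is an annulus, so are $(y,g^{-1},x)$ and the images of $(x,g,y)$ under $t^{\pm1}$. By conjugating $x$ and $y$ we can replace $g$ by any other element of $SgS$. We use the same letter for an element of $\Sigma$ and for its homology class.

\begin{lemma}\label{lem:orth}
Let $S_1\subset S$ be an open subgroup and $\Sigma_1\subset\Sigma$ its preimage. Let $\om_1$ be the intersection form of the corresponding cover $F_1$ of $F$. Let $r,r'\in R$, and let $(x,g,y)$ and $(x',g',y')$ be annuli with $x,x'\in\Sigma_1$.
\begin{enumerate}
\item $\om_1(r,r')=\om_1(r,x)=0$. In particular $I\subset B\subset I^\perp$.
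\item If $S_1gS\neq S_1g'S$, then $\om_1(x,x')=0$.
\item In $\hH$ we have $\om(x,x')+\om(y,y')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=VS_1$, where $V\subset\Pi$ is a small open normal subgroup. Then the base component of $\partial W_U$ is $F_1$, and the component of $UgS$ is a different one. Regard $x$ as a class on the first and $y$ as a class on the second. Both $x-y$ and $r$ die in $U^{\ab}$, so (1) follows from (D2). Under the hypothesis of (2), the components of $1$, $g$ and $g'$ are distinct for small $V$. Then (2) follows in the same way.

If the types of the two annuli differ, then both terms in (3) vanish by (2). So assume $g=g'$. Choose an open $U\supset S$ with $g\notin U$. Let $\om_+$ and $\om_-$ be the forms of $F_{gUg^{-1}}$ and $F_{g^{-1}Ug}$. For each of the subgroups $U$, $gUg^{-1}$ and $U\cap gUg^{-1}$, the boundary components of $1$ and $g$ are distinct. Applying (D2) to $x-y$ and $x'-y'$ in these three covers gives
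\begin{gather*}
\om(x,x')+\om_-(y,y')=0,\qquad \om_+(x,x')+\om(y,y')=0,\\
\om_+(x,x')+\om_-(y,y')=0.
\end{gather*}
These equations imply (3).
\end{proof}

\section{Eta invariants of cyclic covers}

\subsection{A vanishing result}
We write $\eta(M,\rho)$ for the reduced eta invariant of \cite{APS75}. If $M=\partial X$ and $\rho$ extends over $X$, then
\[\eta(M,\rho)=\operatorname{sign}_\rho(X)-\dim\rho\cdot\operatorname{sign}(X).\]
This also holds for topological $X$. Indeed, $X$ becomes smoothable after connected sum with a suitable closed simply connected manifold \cite[section 8.6]{FQ90}, and this leaves the right hand side unchanged.

Let $\epsilon\colon\pi_1(N_k)\to\Z$ be the homomorphism with kernel $\pi_1(W)$ and $\epsilon(\mu^k)=1$. Write a class function $\theta$ on a finite quotient of $\pi_1(M_k)$ as $\sum c_j\operatorname{tr}\rho_j$ with $c_j\in\C$. For $w\in S^1$ we put
\[\eta_k(\theta,w)=\sum_jc_j\,\eta(M_k,\rho_j\otimes w^\epsilon).\]
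The unreduced eta invariant of a cover equals that of the induced representation on the base. Hence, if $\theta(1)=0$, then
\begin{equation}\label{eq:cover}
\eta_{km}(\theta,w^m)=\sum_{\zeta^m=1}\eta_k(\theta,\zeta w).
\end{equation}

\begin{definition}
Let $G_0$ be a closed subgroup of a pro-$p$ group $G$. A locally constant function $\theta\colon G_0\to\C$ is \emph{stable in $G$} if $\theta(x)=\theta(y)$ whenever $x,y\in G_0$ are conjugate in $G$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $\theta\colon G_0\to\C$ be stable in $G$.
\begin{enumerate}
\item $\theta$ is the restriction of a class function on a finite quotient of $G$.
\item Suppose that $\theta(1)=0$ and that a homomorphism $\pi_1(N_k)\to G$ maps $\pi_1(M_k)$ into $G_0$. Then $\eta_k(\theta,w)=0$ for all transcendental $w\in S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(x,y)$ with $\theta(x)\neq\theta(y)$ form a compact set, and none of them is conjugate in $G$. So there is a finite quotient $G/V$ in which none of them is conjugate. Then $\theta$ descends to those conjugacy classes of $G/V$ which meet the image of $G_0$. Extending by zero proves (1).

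Write this class function as $\sum c_j\operatorname{tr}\rho_j$ for representations $\rho_j$ of $G/V$. By \eqref{eq:finite}, $H_*(W;\rho_j)$ is finite dimensional. The eigenvalues of $\mu^k$ on it are algebraic, since $\rho_j$ can be defined over $\overline{\Q}$. The Wang sequence now gives $H_*(N_k;\rho_j\otimes w^\epsilon)=0$. Therefore
\[\eta_k(\theta,w)=-\sum_jc_j\dim\rho_j\cdot\operatorname{sign}(N_k)=-\theta(1)\operatorname{sign}(N_k)=0.\qedhere\]
\end{proof}

\subsection{Eta invariants modulo the integers}
A \emph{$p$--character} is a continuous homomorphism $\hH\to\Q_p/\Z_p\subset\R/\Z$. We let $t$ act on cohomology so that $b\mapsto b^*$ is equivariant. A $t^k$--invariant $p$--character is extended to $\pi_1(M_k)$ by $\mu^k\mapsto0$. For two $p$--characters $\beta$ and $\chi$ we put
\[\theta_{\beta,\chi}=(e^{2\pi i\beta}-1)(e^{2\pi i\chi}-1).\]

\begin{lemma}\label{lem:cong}
Let $\beta$ be a $t^k$--invariant $p$--character. Let $c\in\hH\otimes\Q$ be such that $b=(t^k-1)c$ lies in $\hH$, and let $\chi$ be the reduction of $c^*$ modulo $\Z_p$. Then $\chi$ is $t^k$--invariant, and for all $w\in S^1$
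\[\eta_k(\theta_{\beta,\chi},w)\equiv\pm4\beta(b)\mod\Z.\]
The sign depends only on conventions.
\end{lemma}

\begin{proof}
The invariance of $\chi$ is clear. For $\phi\in H^1(M_k;\R/\Z)$ let $c_1(\phi)\in H^2(M_k;\Z)$ be its Bockstein. The linking pairing $\lambda(\phi,\phi')=\langle\phi\cup c_1(\phi'),[M_k]\rangle$ is symmetric and bilinear. It vanishes if one argument is a real multiple of $\epsilon$.

Extend the flat line bundle of $\phi$ to a line bundle with connection over a $4$--manifold bounded by $M_k$. The index theorem for the twisted signature operator \cite{APS75} gives the well--known congruence (cf.\ also \cite[section 3]{CG78})
\begin{equation}\label{eq:cs}
\eta(M_k,e^{2\pi i\phi})\equiv\pm2\int c_1^2\equiv\pm2\lambda(\phi,\phi)\mod\Z.
\end{equation}
Expanding $\theta_{\beta,\chi}$ we get $\eta_k(\theta_{\beta,\chi},w)\equiv\pm4\lambda(\beta,\chi)$.

Let $\delta\colon H^1(F;\Z_p)\to H^2(M_k;\Z_p)$ be the connecting map of the Wang sequence. It satisfies $\langle\beta\cup\delta v,[M_k]\rangle=\pm\langle\beta\cup v,[F]\rangle$. Lift a cocycle for $\chi$ on $M_k$ to a $\Q_p$--valued cochain $\chi'$, regarded as an invariant cochain on $F$. Let $\chi''$ be a cocycle on $F$ which represents $c^*$ and has the same reduction as $\chi'$. Then $e=\chi''-\chi'$ is $\Z_p$--valued, $(t^k-1)e$ represents $b^*$, and $de=-d\chi'$. So $\delta b^*=-c_1(\chi)$, and hence $\lambda(\beta,\chi)=\pm\beta(b)$.
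\end{proof}

At first we will only know that the mean of an eta invariant over $w$ vanishes. The next lemma draws a conclusion from this. It uses that Galois conjugation acts linearly on roots of unity but quadratically on the linking pairing.

\begin{lemma}\label{lem:galois}
There is a constant $C$, depending only on the genus of $K$, with the following property. In the situation of lemma \ref{lem:cong}, suppose that
\[\int_{S^1}\eta_k(\theta_{j\beta,j\chi},w)\,dw=0\]
for all integers $j$ prime to $p$, where $dw$ is Haar measure. Then $\beta(b)$ has order at most $C$.
\end{lemma}

\begin{proof}
Let $F_0\subset F$ be a lift of a capped--off Seifert surface of minimal genus, and put $d=2\operatorname{genus}(K)+2$. Let $\phi$ be a $t^k$--invariant $p$--character. By \eqref{eq:finite}, $H_*(F;e^{2\pi i\phi})$ has a basis supported in a compact set. Translating by powers of $t^k$, we see that every class can be represented on either side of $F_0$. By Mayer--Vietoris it then comes from $F_0$. Hence $\dim H_*(F;e^{2\pi i\phi})\leq d$.

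By the Wang sequence, $H_*(M_k;e^{2\pi i\phi}w^\epsilon)$ has dimension at most $2d$. It vanishes for all $w\in\C^*$ outside a set $Z_\phi$ of at most $d$ points. Along a path of flat connections the eta invariant is continuous except for jumps by twice the spectral flow, and the spectral flow at a point is bounded by the dimension of the twisted homology (\cite{APS75}, cf.\ \cite{L94}). Together with \eqref{eq:cs} this shows that $w\mapsto\eta_k(e^{2\pi i\phi},w)$ is a step function. Its jumps are integers of absolute value at most $4d$, located in $Z_\phi$.

Put $Z=Z_0\cup Z_\beta\cup Z_\chi\cup Z_{\beta+\chi}$. For $j$ prime to $p$ let $\sigma_j$ be a field automorphism of $\C$ which raises $p$--power roots of unity to the $j$--th power. Then $f_j=\eta_k(\theta_{j\beta,j\chi},-)$ jumps only at points $\sigma_j(w)$ with $w\in Z$. Let $n_w(j)$ be the jump there, with $n_w(j)=0$ if $\sigma_j(w)\notin S^1$. We have $|n_w(j)|\leq16d$.

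By lemma \ref{lem:cong}, $e^{2\pi if_j}$ is the constant $\xi^{j^2}$, where $\xi=e^{\pm8\pi i\beta(b)}$. A step function on $\R/\Z$ with mean zero and integer jumps $n_l$ at points $s_l$ is congruent to $\sum n_ls_l$ modulo $\Z$. Therefore
\[\xi^{j^2}=\prod_{w\in Z}\sigma_j(w)^{n_w(j)}.\]
Applying $\sigma_j^{-1}$ we get $\xi^j=\prod_{w\in Z}w^{n_w(j)}$. The right hand side takes at most $(32d+1)^{4d}$ values. The left hand side runs through all roots of unity of the same order as $\xi$. This bounds the order of $\xi$, and hence that of $\beta(b)$.
\end{proof}

\section{Annuli and the kernel of a slice disk}\label{sec:annulus}

A finitely generated $\Z_p$--module $X$ with an automorphism $t$ is the direct sum of its localizations at the maximal ideals of $\La$ containing $p$. We write $X=X^\circ\oplus X^c$, where $X^c$ collects the ideals which contain a cyclotomic factor of $\Delta_K(t)$. This decomposition is natural and exact in $X$. The set of these ideals is invariant under $t\mapsto t^{-1}$, so $\hH^\circ$ and $\hH^c$ are orthogonal. Since $\Delta_K(t)$ annihilates $H$, the map $t^k-1$ is invertible on $\hH^\circ\otimes\Q$ for every $k\geq1$. If $\Delta_K(t)$ has no cyclotomic factor, then $X^\circ=X$.

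\subsection{The annulus theorem}
By proposition \ref{prop:disks} and lemma \ref{lem:orth}, $\om$ induces a unimodular form on $I^\perp/I$. This module plays the role of the homology of the compressed surface. We show that the annuli generate its non--cyclotomic part, first rationally and then integrally. Note that a $p$--character which vanishes on $B$ factors through $S$ and vanishes on $S\cap gSg^{-1}$ for every $g\notin S$.

\begin{proposition}\label{prop:rational}
The submodule $B^\circ$ has finite index in $(I^\perp)^\circ$.
\end{proposition}

\begin{proof}
Let $b\in(I^\perp)^\circ$ and let $\beta$ be a $p$--character vanishing on $B$. Choose $k$ with $t^k\beta=\beta$. Let $c=(t^k-1)^{-1}b\in(I^\perp)^\circ\otimes\Q$ and let $\chi$ be the reduction of $c^*$. Then $\chi$ vanishes on $I$, so $\theta=\theta_{\beta,\chi}$ is a class function on $S$.

This function is stable in $\Pi$. Indeed, if $x,y\in S$ are conjugate by an element outside $S$, then $\beta(x)=\beta(y)=0$ and so $\theta(x)=\theta(y)=0$. By lemma \ref{lem:stable}(1), $\theta$ comes from a class function on $\Pi/V$ for some characteristic open subgroup $V$.

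Choose $m$ such that $t^{km}$ acts trivially on $\Pi/V$. Then $\mu^{km}\mapsto1$ extends $\pi_1(W)\to\Pi/V$ to $\pi_1(N_{km})$. Lemma \ref{lem:stable}(2) gives $\eta_{km}(\theta,w)=0$ for transcendental $w$. By \eqref{eq:cover} the function $\eta_k(\theta,-)$ has mean zero. The same argument applies to each $\theta_{j\beta,j\chi}$, so $\beta(b)$ has order at most $C$ by lemma \ref{lem:galois}. Since $C$ does not depend on $\beta$, the element $b$ has finite order in $\hH/B$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $p$ is odd, then $B^\circ=(I^\perp)^\circ$.
\end{proposition}

\begin{proof}
Let $b\in(I^\perp)^\circ$ and let $\beta$ be a $p$--character vanishing on $B$. We have to show that $\beta(b)=0$. Let $\chi_k$ be the reduction of $((t^k-1)^{-1}b)^*$. In this proof $U$ runs over the $t$--invariant open subgroups containing $S$. Their intersection is $S$.

\emph{Step 1: for some $U$, independent of $k$, each $\chi_k$ extends to a $t^k$--invariant character of $U$.}
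Put $X=(S^{\ab})^\circ$, which is free by proposition \ref{prop:disks}. The module $B$ is generated by $I$ and finitely many annuli $(x_j,g_j,y_j)$. Suppose that $U$ contains no $g_j$. By (D2), an element of $\hH^\circ$ which dies in $U^{\ab}$ is orthogonal to $B$. By proposition \ref{prop:rational} it is then orthogonal to $(I^\perp)^\circ$, so it lies in $I$. Thus $X\to U^{\ab}$ is injective for all small $U$.

Let $Z_U\subset(U^{\ab})^\circ$ consist of the elements killed by $p^n(t^m-1)^n$ for some $m,n\geq1$. Put $Y_U=(U^{\ab})^\circ/Z_U$. Then $Y_U$ is free, and each $t^k-1$ is invertible on $Y_U\otimes\Q$. For small $U$ we have $X\cap Z_U=0$, so $\varprojlim Z_U=0$. Inverse limits of compact modules are exact, hence $X=\varprojlim Y_U$ and $X/p=\varprojlim Y_U/p$. The finite group $X/p$ therefore injects into $Y_U/p$ for small $U$. This means that $X$ is a direct summand of $Y_U$.

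Now $b^*$ vanishes on $I$ and on $\hH^c$. So it extends to a homomorphism $v\colon U\to Y_U\to\Z_p$. The reduction of $(t^k-1)^{-1}v\in\operatorname{Hom}(Y_U,\Q_p)$ is the required extension of $\chi_k$.

\emph{Step 2: a stable function.}
After shrinking $U$ we may assume that $\beta$ extends to $U$ as well. Choose $k_0$ such that $t^{k_0}$ fixes this extension and acts trivially on $\Pi^{\ab}/p$. Then $t^{k_0}$ generates a pro-$p$ group of automorphisms of $\Pi$. So we can form the pro-$p$ group $\Pi\rtimes\Z_p$, where $\Z_p$ is generated by $\mu^{k_0}$. Consider the subgroups
\[S(n)=S\rtimes p^n\Z_p\ \subset\ U(n)=U\rtimes p^n\Z_p\ \subset\ \Pi(n)=\Pi\rtimes p^n\Z_p,\]
and extend $\beta$ to $U(0)$ by $\mu^{k_0}\mapsto0$.

We claim that for some $n$ the following holds: if $x,y\in S(n)$ and $g\in\Pi(n)$ satisfy $x=gyg^{-1}$ and $\beta(x)\neq0$, then $g\in U(n)$. Otherwise there is a counterexample $(x_n,g_n,y_n)$ for each $n$. A limit point $(x,g,y)$ satisfies $x,y\in S$, $g\in\Pi\setminus U$, $x=gyg^{-1}$ and $\beta(x)\neq0$. This is impossible, since $\beta$ vanishes on $S\cap gSg^{-1}$.

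Fix such an $n$ and put $k=k_0p^n$. Both $\beta$ and $\chi_k$ are homomorphisms on $U(n)$. If $x,y\in S(n)$ are conjugate in $\Pi(n)$, then by the claim either they are conjugate in $U(n)$ or $\beta(x)=\beta(y)=0$. So the function $\theta_{\beta,\chi_k}$ on $S(n)$ is stable in $\Pi(n)$. Lemma \ref{lem:stable}(2), applied to $\pi_1(N_k)\to\Pi(n)$, gives $\eta_k(\theta_{\beta,\chi_k},w)=0$ for transcendental $w$. By lemma \ref{lem:cong} we get $4\beta(b)=0$, and hence $\beta(b)=0$.
\end{proof}

For $p=2$ this argument loses a factor of $4$. We recover it by a dimension count.

\begin{proposition}\label{prop:two}
If $p=2$ and $\Delta_K(t)$ has no cyclotomic factor, then $B=I^\perp$.
\end{proposition}

\begin{proof}
Suppose not. Since $I^\perp$ is a direct summand of $\hH$, there is a homomorphism $\phi\colon\hH\to\F_2$ which vanishes on $B$ but not on $I^\perp$. Let $\Sigma_1$ and $S_1$ be its kernels in $\Sigma$ and $S$. Let $F_1$ be the corresponding double cover, with form $\om_1$ and deck transformation $\sigma$. For $x\in\hH_1(F_1)$ write $x^-=x-\sigma x$.

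Let $2n$ and $m$ be the ranks of $\hH$ and $I$. By the Gysin sequence, the Euler characteristic of $F_1$ over $\F_2$ is twice that of $F$. So $\hH_1(F_1)$ has rank $4n-2$, and the $(-1)$--eigenspace of $\sigma$ on $\hH_1(F_1)\otimes\Q$ is a symplectic space of dimension $2n-2$.

By proposition \ref{prop:rational} there are annuli $(x_j,g_j,y_j)$, $1\leq j\leq2n-2m$, such that the $x_j$ form a basis of $(I^\perp/I)\otimes\Q$. We arrange that $g_j=g_l$ whenever the types agree. All $x_j$ lie in $\Sigma_1$. Pick $s\in\Sigma\setminus\Sigma_1$. Then $\sigma x_l$ is the first entry of the annulus $(sx_ls^{-1},\bar sg_l,y_l)$.

We have $S_1g_jS\neq S_1\bar sg_lS$. Otherwise $g_j=g_l$, and some element of $S_1\bar s$ would lie in $S\cap g_jSg_j^{-1}\subset S_1$. So $\om_1(x_j,\sigma x_l)=0$ by lemma \ref{lem:orth}(2). Since $\om(x_j,x_l)=\om_1(x_j,x_l+\sigma x_l)$, it follows that
\[\om_1(x_j^-,x_l^-)=2\,\om(x_j,x_l).\]
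Thus the $x_j^-$ span a symplectic subspace of dimension $2n-2m$. Its orthogonal complement in the eigenspace has dimension $2m-2$. In particular $m\geq1$.

Let $r_1,\dots,r_m\in R$ represent a basis of $I$. By lemma \ref{lem:orth}(1), the $r_j^-$ span an isotropic subspace of this complement. So they are linearly dependent. Hence there is a class $r=\sum a_jr_j\in\hH_1(F_1)$ with $\sigma r=r$, where not all $a_j\in\Z_2$ are even. Its projection $b\in I$ is non--zero in $\hH/2$ by proposition \ref{prop:disks}. The transfer of $b$ is $r+\sigma r=2r$. So the reduction of $b^*$ is a non--zero class in $H^1(F;\F_2)$ which dies in $F_1$, and therefore it equals $\phi$. But $b^*$ vanishes on $I^\perp$ and $\phi$ does not.
\end{proof}

\subsection{Proof of theorem \ref{thm:kernel}}
We need one more lemma at the prime $2$. It deals with the analogue of a twisted $I$--bundle.

\begin{lemma}\label{lem:wu}
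Let $p=2$ and let $T\subset\Pi$ be the closed subgroup generated by $S$ and one element $g$. Let $A\subset\hH$ be a submodule such that $2A$ dies in $T^{\ab}$. Then the image of $A$ in $T^{\ab}/2$ has order at most $2$.
\end{lemma}

\begin{proof}
It suffices to prove this for the image in $U^{\ab}/2$, for each open $U\supset T$. Let $U_1$ be the open subgroup generated by $T$ and $\ker\{U\to U^{\ab}/2\}$. Consider the group of pairs $(b,u)$, where $b\in A$ and $u\in H^1(W_{U_1};\Z_2)$ restricts to $2b^*$ on the boundary. By (D2) it maps onto $A$. For such a pair let $v=\operatorname{cor}(u)\in H^1(W_U;\Z_2)$, which also restricts to $2b^*$. The pairs with $v(g)$ even form a subgroup of index at most $2$. We show that for these pairs $b$ dies in $U^{\ab}/2$.

The mod $2$ reduction $v_2$ of $v$ vanishes on $S$ and on $g$, hence on $U_1$. Lift the reduction of $u$ to $a_1\in H^1(W_{U_1},\partial W_{U_1};\F_2)$. Then $a=\operatorname{cor}(a_1)$ is a relative lift of $v_2$. In $H^2(W_U,\partial W_U;\F_2)$ we have
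\[Sq^1a=a\cup a=v_2\cup\operatorname{cor}(a_1)=\operatorname{cor}(v_2|_{U_1}\cup a_1)=0.\]
On the other hand, $v$ is represented by a cocycle $\tilde a+2e$, where $\tilde a$ is a relative $\Z_2$--cochain lifting $a$. The restriction of $e$ to the boundary represents $b^*$, and $\frac12d\tilde a=-de$. So $Sq^1a$ is the coboundary of the reduction of $b^*$. This reduction therefore extends over $W_U$, and $b$ dies in $U^{\ab}/2$ by (D2).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:kernel}]
Assume that $p$ is odd or that $\Delta_K(t)$ has no cyclotomic factor. We show that
\begin{equation}\label{eq:lag}
\hQ^\circ\text{ is a Lagrangian direct summand of }\hH^\circ.
\end{equation}
Then $\hP^\circ=\hQ^\circ$, which gives both parts of the theorem.

Put $\V=(I^\perp/I)^\circ$. Let $\mathcal C\subset(I^\perp/I)^{\oplus2}$ be spanned by the pairs $(x,y)$ coming from annuli. It is invariant under $t$ and under exchanging the factors. By lemma \ref{lem:orth}(3) it is isotropic for $\om\oplus\om$. By propositions \ref{prop:odd} and \ref{prop:two}, $\mathcal C^\circ\subset\V\oplus\V$ projects onto both factors. If $(0,y)\in\mathcal C^\circ$, then $y$ is orthogonal to $\V$, so $y=0$. Thus $\mathcal C^\circ$ is the graph of an involution $\iota$ of $\V$ which commutes with $t$ and changes the sign of $\om$.

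Both eigenspaces of $\iota$ are isotropic, so both have half rank. Hence the preimage $\cL\subset\hH^\circ$ of $\ker(1+\iota)$ is a Lagrangian direct summand. The module $\hQ$ contains $I$, and it contains $x-y$ for every annulus. So $\hQ^\circ$ contains the preimage of $(1-\iota)\V$, and in particular $2\cL$. Since $\hQ^\circ$ is isotropic by (D2), we get
\[2\cL\subset\hQ^\circ\subset\cL.\]
This proves \eqref{eq:lag} for odd $p$.

Now let $p=2$, so that $\hH^\circ=\hH$. It suffices to show that $\cL\subset\hQ+2\hH$. For then $\cL=\hQ+2\cL$, as $\cL$ is a direct summand, and $\cL=\hQ$ follows.

For a double coset $\gamma\neq S$ let $\V_\gamma\subset\V$ consist of the classes $x$ of the annuli of type $\gamma$. It is a submodule, because the annuli with a given middle entry form a compact group. The $\V_\gamma$ generate $\V$ and are mutually orthogonal by lemma \ref{lem:orth}(2). As $\om$ is non--singular on $\V$, we have $\V=\bigoplus\V_\gamma$, with finitely many non--zero summands. Moreover $\iota\V_\gamma=\V_{\gamma^{-1}}$ and $t\V_\gamma=\V_{t\gamma}$.

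If $\gamma\neq\gamma^{-1}$, then every element of $\V_\gamma\oplus\V_{\gamma^{-1}}$ killed by $1+\iota$ lies in $(1-\iota)\V$. It remains to consider $\gamma=SgS=\gamma^{-1}$ with $\V_\gamma\neq0$. Let $A\subset\cL$ be the preimage of $\V_\gamma\cap\ker(1+\iota)$. We have to show that $A\subset\hQ+2\hH$.

Let $m\geq1$ be minimal with $t^m\gamma=\gamma$. If $t^m$ fixed a non--zero $x\in\V_\gamma/2$, then $t$ would fix the non--zero element $x+tx+\dots+t^{m-1}x$ of $\V/2$. This is impossible because $t-1$ is invertible. So $t^m-1$ is invertible on $\V_\gamma$, and hence on $A/I$.

Let $T$ be the closed subgroup generated by $S$ and $g$. It is invariant under $t^m$. Each $b\in A$ satisfies $b\equiv x\equiv-y$ modulo $I$ for some annulus $(x,g,y)$. So $2b$ dies in $T^{\ab}$. By lemma \ref{lem:wu}, $t^m$ acts trivially on the image of $A$ in $T^{\ab}/2$. This means that $(t^m-1)A$ maps into $2T^{\ab}$. Since $t^m(g)\in SgS$, the module $(t^m-1)T^{\ab}$ lies in the image of $\hH$. Therefore
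\[A=(t^m-1)^2A+I\ \subset\ 2\hH+\ker\{\hH\to T^{\ab}\}\ \subset\ 2\hH+\hQ.\qedhere\]
\end{proof}

\section{The sliceness obstruction theorem and its applications}

\subsection{Main sliceness obstruction theorem}
Let $\Phi_n(t)$ denote the $n$--th cyclotomic polynomial.

\begin{definition}
Let $p$ be a prime and $k$ a power of a prime $q$. The pair $(p,k)$ is \emph{admissible} for $K$ if either $\Delta_K(t)$ has no cyclotomic factor, or $p$ is odd and $\Delta_K(t)$ has no factor of the form $\Phi_{p^aq^b}(t)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $K$ be a slice knot and let $P$ be the metabolizer for the Blanchfield pairing given by any slice disk $D$.
\begin{enumerate}
\item If $(p,k)$ is admissible, then $Q_k$ and the image of $P$ in $H_1(L_k)$ have the same $p$--primary part.
\item Let $k_1,\dots,k_r$ be pairwise coprime prime powers such that each $(p,k_j)$ is admissible. Let $\chi_j\colon H/(t^{k_j}-1)\to S^1$ be characters of $p$--power order which vanish on $P$. If $z_1\cdots z_r$ is transcendental, then
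\[\eta\bigl(M_K,\alpha_{(z_1,\chi_1)}\otimes\dots\otimes\alpha_{(z_r,\chi_r)}\bigr)=0.\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:intro} is contained in the case $r=1$.

\begin{proof}
Let $(p,k)$ be admissible. Suppose that a maximal ideal contains $p$, $t^k-1$ and $\Phi_n(t)$. The order of $t$ in its residue field is the part of $n$ prime to $p$, and it divides $k$. So $n=p^aq^b$. By admissibility, $t^k-1$ is therefore invertible on $\hH^c$. The $p$--primary part of $H_1(L_k)$ is thus $\hH^\circ/(t^k-1)$. Since $\hP^\circ=\hQ^\circ$, the image of $P$ in this group lies in $Q_k$.

Now let $\chi$ be a $t^k$--invariant $p$--character vanishing on $P$. It vanishes on $\hH^c$. By \eqref{eq:lag} it is the reduction of $c^*$ for some $c\in\hQ^\circ\otimes\Q$. The element $b=(t^k-1)c$ is integral, so it lies in $\hQ^\circ$, again by \eqref{eq:lag}. By (D2), $b^*$ extends to some $v\in H^1(W;\Z_p)$.

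Both $H$ and $H_1(W)$ are annihilated by an integral polynomial with value $1$ at $t=1$. Such a polynomial is coprime to $t^k-1$ over $\Q$, because $k$ is a prime power. So we can form $(t^k-1)^{-1}v\in H^1(W;\Z_p)\otimes\Q$, and it restricts to $c^*$. Its reduction is a character of $H_1(N_D;\La)/(t^k-1)$ of $p$--power order which extends $\chi$. In particular $\chi$ vanishes on $Q_k$. This proves (1).

For (2) put $k=k_1\cdots k_r$. The tensor product is the $k$--dimensional representation $\alpha_{(z_1\cdots z_r,\chi_1\cdots\chi_r)}$ \cite[proposition 4.6]{F04}. We have just seen that each $\chi_j$ extends. So $\chi_1\cdots\chi_r$ extends to a character of $H_1(N_D;\La)/(t^k-1)$ of $p$--power order, and the representation extends over $N_D$. By Shapiro's lemma and the proof of lemma \ref{lem:stable}, the twisted homology of $N_D$ vanishes. Since $\operatorname{sign}(N_D)=0$, the eta invariant is zero (cf.\ \cite[theorem 4.4]{F04}).
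\end{proof}

\begin{remark}
If $\Delta_K(t)$ has no cyclotomic factor, the same proof gives the conclusion of theorem \ref{thm:intro} for every $k$ such that $t^k-1$ is invertible on $H_1(W;\Q)$. For these knots, the only remaining difference from the ribbon obstruction comes from cyclotomic factors in the Alexander polynomial of the disk.
\end{remark}

\subsection{The obstructions of Gilmer and Letsche}
Let $\mathcal F$ be a Seifert surface and let $Y$ be $S^3$ cut along $\mathcal F$. For a metabolizer $E\subset H_1(\mathcal F)$ of the Seifert pairing, let $E'\subset H_1(Y)$ consist of the classes which have linking number zero with $E$. Then $K$ has \emph{zero Gilmer obstruction} for $\mathcal F$ and $p$ if some $E$ has the following property. For every prime power $k$, the Casson--Gordon invariant $\tau(K,\chi)$ is zero for all characters $\chi$ of $H_1(L_k)$ of $p$--power order which vanish on a lift of $E'$. For this definition and for that of the Letsche obstruction we refer to \cite[sections 8.3 and 8.4]{F04}.

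\begin{corollary}\label{cor:GL}
Let $K$ be a slice knot.
\begin{enumerate}
\item If $\Delta_K(t)$ has no cyclotomic factor, then $K$ has zero Letsche obstruction, and zero Gilmer obstruction for all Seifert surfaces and all primes.
\item In general $K$ has zero Gilmer obstruction for all Seifert surfaces and all odd primes $p$ such that $\Delta_K(t)$ has no factor $\Phi_{p^aq^b}(t)$ with $q$ prime.
\end{enumerate}
In both cases $E$ can be chosen independently of $p$.
\end{corollary}

\begin{proof}
The Letsche obstruction vanishes whenever $Q$ is a metabolizer \cite[theorem 8.8]{F04}. So this part follows from theorem \ref{thm:kernel}(1).

Let $X\subset N_D$ be a $3$--manifold bounded by the capped--off surface $\mathcal F$. Then $E=\ker\{H_1(\mathcal F)\to H_1(X;\Q)\}$ is a metabolizer for the Seifert pairing. The push--off maps $i_\pm\colon H_1(\mathcal F)\to H_1(Y)$ satisfy $i_\pm E\subset E'=(i_+-i_-)E$. Let $P_0\subset H$ be the image of a lift of $E'$. Since $X$ lifts to $W$, we have $P_0\subset P$.

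The module $H/\La P_0$ is presented by a square block of the Alexander matrix. Its determinant $f(t)$ satisfies $f(t)f(t^{-1})=\Delta_K(t)$ up to units. So $H/\La P_0$ is $\Z$--torsion free of half the rank of $H$, and therefore $\La P_0=P$.

In $H$ we have $i_-=ti_+$, after exchanging the signs if necessary. Hence $(1-t)^{-1}P_0\subset P_0$. The image of $P_0$ in the finite module $H_1(L_k)$ is therefore $t$--invariant, and it equals the image of $P$. So a character which vanishes on a lift of $E'$ vanishes on $P$. By theorem \ref{thm:main}(1) it vanishes on $Q_k$, and then $\tau(K,\chi)=0$ by the theorem of Casson and Gordon \cite{CG86}.
\end{proof}

\subsection{Concordance and S--equivalence}
Algebraic concordance remembers only the Witt class of the Blanchfield pairing. Finer integral information is known to pass through homotopy ribbon concordances \cite{FKLNP}. Theorem \ref{thm:kernel} gives such information for arbitrary concordances.

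\begin{corollary}\label{cor:S}
Let $K_0$ and $K_1$ be topologically concordant knots whose Alexander polynomials are irreducible and not cyclotomic. Then their Blanchfield pairings are isometric over $\La$. Equivalently \cite{T73}, the knots are S--equivalent.
\end{corollary}

\begin{proof}
Let $X$ be the exterior of a concordance. Let $A_0$, $A_1$ and $A$ be the Alexander modules of $K_0$, $K_1$ and $X$, with inclusion--induced maps $j_l\colon A_l\to A$. The manifold $X$ is a slice disk exterior for $K_0\#-K_1$. Each $A_l\otimes\Q$ is simple and carries a non--singular pairing. So the rational kernel of $A_0\oplus A_1\to A$ is the graph of an isomorphism. In particular $j_0$ and $j_1$ are injective and have the same image in $A\otimes\Q$.

Double $X$ along the exterior of $K_1$. The result is a slice disk exterior for $K_0\#-K_0$, with Alexander module $(A\oplus A)/\{(j_1y,-j_1y)\mid y\in A_1\}$. For $x\in A_0$, some multiple of $(x,-x)$ dies in this module. By theorem \ref{thm:kernel}(1), $(x,-x)$ itself dies. So $j_0A_0\subset j_1A_1$, and by symmetry these images are equal. The graph of the isomorphism $-j_1^{-1}j_0$ lies in the kernel of $A_0\oplus A_1\to A$, so it is isotropic. Hence this isomorphism is an isometry.
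\end{proof}

\section{An example}\label{sec:ex}

We show that theorem \ref{thm:main} detects knots which \cite[theorems 4.5 and 4.7]{F04} do not. All parameters $z$ below are transcendental, and $\sigma_w$ denotes the Levine--Tristram signature.

\begin{proposition}
There is an algebraically slice knot $K$ with the following properties.
\begin{enumerate}
\item For each prime power $k$ there is a metabolizer $P_k\subset H_1(L_k)$ such that the eta invariants in theorem \ref{thm:main}(2) vanish, for every prime $p$, whenever each $\chi_j$ vanishes on $P_{k_j}$.
\item No metabolizer for the Blanchfield pairing satisfies theorem \ref{thm:main}(2). In particular $K$ is not slice.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_0$ be the knot $9_{46}$. Its Alexander module is $A=\La a\oplus\La b$, where $\La a\cong\La/(t-2)$ and $\La b\cong\La/(2t-1)$. Each summand is the kernel for a ribbon disk. Choose curves $\gamma_1,\gamma_2,\gamma_3\subset S^3\setminus K_0$ which form an unlink and represent $(2,0)$, $(2,a)$ and $(0,b)$ in the metabelian quotient $\Z\ltimes A$.

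Let $C_1$ be a knot with Alexander polynomial $\Phi_{30}(t)$, and let $C_2$ be its mirror image. Let $C_3$ be the connected sum of a trefoil and a knot $5_2$ of opposite signatures. Then $\sigma_w(C_3)$ is non--zero at $w=e^{2\pi i/7}$, and it is zero if $w=1$ or $\operatorname{Re}w\leq0$. Let $K$ be the satellite of $K_0$ with axes $\gamma_l$ and companions $C_l$.

By \cite{LM85} there is an orthogonal splitting $H=A\oplus A'$, where $A'$ is metabolic of order $\Phi_{30}(t^2)^2=\Phi_{60}(t)^2$. So $K$ is algebraically slice, and all pairs $(p,k)$ with $p$ odd are admissible. For a prime power $k$ we have
\[H_1(L_k)=A/(t^k-1)=(\Z/(2^k-1))^2.\]
Hence every representation $\alpha$ under consideration is pulled back from $M_{K_0}$. The satellite formula (cf.\ \cite{L84}) reads
\begin{equation}\label{eq:sat}
\eta(M_K,\alpha)=\eta(M_{K_0},\alpha)+\sum_{l=1}^3\ \sum_{w}\sigma_w(C_l),
\end{equation}
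where $w$ runs over the eigenvalues of $\alpha(\gamma_l)$. To see this, glue each $M_{C_l}\times[0,1]$ to $M_{K_0}\times[0,1]$, identifying the surgery solid torus with a neighborhood of $\gamma_l$. This gives a cobordism to $M_K$. Since $M_{C_l}$ retracts to a meridian, its twisted and untwisted second homology come from the boundary, so its signatures vanish.

For (1), let $P_k$ be the sum of the $3$--primary part of the image of $\La a$ and the prime--to--$3$ part of the image of $\La b$. A character of $p$--power order which vanishes on $P_k$ kills $\La b$ if $p\neq3$, and it kills $\La a$ if $p=3$. In both cases $\alpha$ extends over a ribbon disk exterior for $K_0$, so $\eta(M_{K_0},\alpha)=0$.

If $p\neq3$, then $\alpha(\gamma_3)$ is the identity. Also $(t^2-1)a=3a$, so $(2,0)$ and $(2,a)$ are conjugate in $\Z\ltimes A/p^n$ for all $n$. Thus the terms of $C_1$ and $C_2$ cancel. If $p=3$, then $\alpha(\gamma_1)=\alpha(\gamma_2)$. The eigenvalues of $\alpha(\gamma_3)$ are then cube roots of unity, because $9$ does not divide $2^k-1$ for a prime power $k$. In both cases \eqref{eq:sat} vanishes.

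For (2), every metabolizer for the Blanchfield pairing has the form $\La a\oplus P'$ or $\La b\oplus P'$ with $P'\subset A'$. In the first case take $k=3$, $\chi(a)=1$ and $\chi(b)=e^{2\pi i/7}$. Then \eqref{eq:sat} equals $\sigma_{e^{2\pi i/7}}(C_3)\neq0$. In the second case take $k=2$, $\chi(b)=1$ and $\chi(a)=\zeta=e^{2\pi i/3}$. With $w=z^2$, the expression \eqref{eq:sat} equals
\[2\sigma_w(C_1)-\sigma_{\zeta w}(C_1)-\sigma_{\zeta^2w}(C_1).\]
At $w=e^{2\pi i/30}$ the three terms jump by $\pm4$, $\pm2$ and $0$. So this function is non--zero for some transcendental $z$.
\end{proof}

For this knot a metabolizer $\La b\oplus P'$ fails only at the prime $3$. So the versions of Gilmer's theorem which allow finitely many unspecified exceptional primes do not detect it either.

\end{document}
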